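\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage[text={6.5in,9in},centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title[A Short Proof for Distributed SINR Scheduling]{A Short Proof of the Logarithmic Bound for Distributed Wireless Scheduling in the SINR Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Halld\'orsson and Mitra showed that wireless links in the SINR model can be scheduled by a distributed algorithm within a factor $O(\log n)$ of the optimum, in every metric space and under every length-monotone, sublinear power assignment.

We give a short, self-contained proof of their theorem. All the geometry lies in one four-line computation, which compares a link with its nearest neighbor under a \emph{weighted} distance. It bounds both incoming and outgoing interference, and needs no signal strengthening, separation lemma or case analysis. The proof includes acknowledgments and allows arbitrary ambient noise.
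\end{abstract}

\maketitle

\section{Introduction}

Suppose that $n$ wireless links could share a channel in $\chi$ time slots if they were centrally coordinated. How long do they need when each must act on its own? In the SINR model, Kesselheim and V\"ocking \cite{KV10} showed that a randomized backoff rule finishes in $O(\chi\log^2 n)$ slots. Halld\'orsson and Mitra \cite{HM} proved that the same rule needs only $O(\chi \log n)$.

The heart of the latter result is that, in any subset of the links, a constant fraction suffer interference $O(\chi)$. To show this, one compares a link with a nearby member of a feasible set. The nearest member is not always a good comparison, and much of the work in \cite{HM} goes into controlling the exceptions.

We observe that the exceptions disappear when ``nearest'' is defined differently: the distance to each candidate should be weighted according to how much interference that candidate tolerates. What remains of the proof is averaging and Markov's inequality.

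\section{Preliminaries and Contributions}

The input is a set $L$ of $n\ge 2$ links in a metric space with distance $d$. Link $v$ has a sender $s_v$, a receiver $r_v$, a length $\ell_v=d(s_v,r_v)>0$ and a power $P_v>0$. Write $d_{wv}=d(s_w,r_v)$. The model has three constants: the path loss exponent $\alpha>0$, the threshold $\beta>0$ and the noise $N\ge 0$. When the links of a set $S$ transmit together, $v\in S$ \emph{succeeds} if its signal $P_v/\ell_v^\alpha$ is at least $\beta$ times the sum of noise and interference. Equivalently,
\begin{equation}\label{eq:sinr}
 \sum_{w\in S\setminus\{v\}} \frac{P_w}{d_{wv}^\alpha}\ \le\ m_v,
 \qquad\text{where}\quad m_v:=\frac{P_v}{\beta\ell_v^\alpha}-N
\end{equation}
is the \emph{margin} of $v$. We read $1/0$ as $\infty$. We assume $m_v\ge0$ for all $v$, as otherwise no schedule exists.

A set is \emph{feasible} if all its links succeed when it transmits. Subsets of feasible sets are feasible. A \emph{schedule} is a partition of $L$ into feasible sets, and $\chi$ is the least number of sets in a schedule. The powers are \emph{length-monotone} and \emph{sublinear}, meaning that $\ell_w\ge\ell_v$ implies $P_w\ge P_v$ and $P_w/\ell_w^\alpha\le P_v/\ell_v^\alpha$.

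\paragraph{Distributed algorithms.}
We use the ack-only model of \cite{HM}. Time is slotted, and all nodes start together. They know a number $\hat n$ with $n\le \hat n\le n^{O(1)}$, but nothing about locations. A sender learns of its success only through an acknowledgment from its receiver. Acknowledgments travel on the same channel and are subject to the same SINR rule.

As in \cite{KV10,HM}, link $v$ acknowledges with the \emph{dual power}
\begin{equation}\label{eq:dual}
 P_v^*=\gamma\,\ell_v^\alpha/P_v\ ,
\end{equation}
where $\gamma>0$ is a common scaling factor. We take any $\gamma\ge 2\beta N\max_v P_v$. This is twice the value needed for all acknowledgments to overcome the noise.

\paragraph{Affectance.}
Give each sender the weight $x_v=P_v^{-1/\alpha}$ and each receiver the weight $y_v=m_v^{1/\alpha}$, and let $b=\beta^{-1/\alpha}$. The assumptions on the powers and the definition of $m_v$ give
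\begin{equation}\label{eq:weights}
 \ell_w\ge\ell_v\ \Longrightarrow\ x_w\le x_v \text{ and } y_w\le y_v\ ,
 \qquad\qquad x_v\,\ell_v\,y_v\le b\quad\text{for all } v\ .
\end{equation}
Define the weighted distance
\[ D(w,v)=x_w\,d_{wv}\,y_v\ , \]
so that (\ref{eq:sinr}) becomes $\sum_{w\in S\setminus\{v\}}D(w,v)^{-\alpha}\le1$. The \emph{affectance} of $w$ on $v$, in the truncated form of \cite{KV10}, is
\[ a_w(v)=\max\{1,D(w,v)\}^{-\alpha}\quad (w\neq v),\qquad a_v(v)=0\ . \]
A set in either position denotes a sum. For example, $a_S(v)=\sum_{w\in S}a_w(v)$ and $a_R(S)=\sum_{v\in S}a_R(v)$.

If $S$ is feasible, then $a_S(v)\le1$ for every $v\in S$, and hence $a_S(S)\le|S|$. Conversely, if $S$ transmits and $v\in S$ has $a_S(v)<1$, then no term is truncated, so $v$ succeeds.

\subsection{Related Work}

The algorithm, the dual powers and the analysis by the expected number of remaining links are due to Kesselheim and V\"ocking \cite{KV10}. They also proved that a feasible set has constant affectance on any shorter link.

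Halld\'orsson and Mitra \cite{HM} added a bound in the opposite direction, for \emph{anti-feasible} sets, in which every link has small outgoing affectance. They observed that a feasible set has a large anti-feasible subset, and charged each affectance to the shorter of the two links. We keep both ideas. Their geometric argument splits the set by signal strengthening \cite{HW09}, selects a nearest sender and a nearest receiver, and reaches a contradiction with a separation lemma from \cite{H12}. Related nearest-link arguments appear in \cite{AM11,HM11}. For acknowledgments, \cite{HM} refers to \cite{KV10} and adds an argument for links dominated by noise, which is written out for uniform power.

Kesselheim \cite{K12} used a two-sided bound of the same kind to simplify the analysis of capacity maximization. Halld\'orsson, Holzer, Mitra and Wattenhofer \cite{HHMW} found another route to the $O(\log n)$ ratio, by showing $a_R(R)=O(\chi|R|)$ for all $R\subseteq L$. They assume powers $\ell_v^{p\alpha}$ with $0<p\le1$ and links that are not dominated by noise. That inequality fails for uniform power \cite{HM}.

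\subsection{Our Contributions}

We give a new proof of the main theorem of \cite{HM}.

\begin{theorem}[Halld\'orsson and Mitra]\label{thm:main}
For every metric space and every length-monotone, sublinear power assignment, a randomized distributed algorithm schedules $L$ in $O(\chi\log n)$ slots with high probability. The hidden constant does not depend on the metric, the powers or the noise.
\end{theorem}

The new step is the proof of Lemma~\ref{lem:proxy}. This one lemma replaces the bound that \cite{HM} imports from \cite{KV10}, the bound for anti-feasible sets, the separation lemma and signal strengthening. Its chain of inequalities resembles the clustering step in facility location \cite{STA}, but we are not aware of an earlier use of the weighted choice in the SINR model.

There are two smaller savings. No median or other interference measure is needed, and one first-moment estimate serves for both messages and acknowledgments. The proof relies on no cited result. The $\Omega(\log n)$ lower bound of \cite{HM} is a separate theorem, which we do not revisit.

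\section{$O(\log n)$-Approximate Distributed Scheduling Algorithm}

Algorithm~\ref{alg} is the backoff scheme of \cite{KV10}, up to constants. A \emph{round} consists of two slots, and a link is \emph{active} until its sender halts. Fix any $c\ge1$ and put
\[ \lambda=\lceil 32(c+1)\ln\hat n\rceil\ ,\qquad C=(2+b)^\alpha\ ,\qquad K=3C+2\ . \]
The constants $C$ and $K$ appear only in the analysis.

\begin{algorithm}
\caption{Backoff, as run by link $v$}\label{alg}
\begin{algorithmic}[1]
\FOR{phase $k=1,2,\ldots$}
 \FOR{$2^k\lambda$ rounds}
  \STATE First slot: $s_v$ transmits with probability $q=2^{-k}$, using power $P_v$.
  \STATE Second slot: if $v$ has just succeeded, $r_v$ replies with probability $1/4$, using power $P_v^*$.
  \STATE If $s_v$ receives the reply, it halts.
 \ENDFOR
\ENDFOR
\end{algorithmic}
\end{algorithm}

The links that halt in the same round form a feasible set, so the following implies Theorem~\ref{thm:main}.

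\begin{theorem}\label{thm:time}
With probability at least $1-\hat n^{-c}$, all senders halt within $32K\lambda\chi$ slots.
\end{theorem}

We begin with an estimate that holds for any powers with nonnegative margins.

\begin{lemma}\label{lem:sample}
Suppose that the links of $R$ transmit independently with probability $q$, and that no other link transmits. For every $G\subseteq R$, the expected number of successes is at least $q|G|-q^2a_R(G)$.
\end{lemma}

\begin{proof}
Given that $v$ transmits, the expected affectance on it is $q\,a_R(v)$, and it fails only if this affectance is at least $1$. By Markov's inequality, $v$ transmits and succeeds with probability at least $q(1-q\,a_R(v))$. Sum over $v\in G$.
\end{proof}

We need two more facts, which are proved in Sections~\ref{sec:aff} and~\ref{sec:acks}.

\begin{lemma}\label{lem:half}
Every $R\subseteq L$ has a subset $G$ with $|G|\ge|R|/2$ and $a_R(G)\le K\chi|R|$.
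\end{lemma}

\begin{lemma}\label{lem:ack}
Given that $X$ is the set of links that succeed in the first slot of a round, the expected number of senders that halt in that round is at least $|X|/8$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
Let $k$ be the first phase with $2^k\ge4K\chi$, and let $q=2^{-k}$. Consider a round of this phase, and condition on the set $R$ of active links. By Lemmas~\ref{lem:sample} and~\ref{lem:half}, the expected number of successes in the first slot is at least
\[ q|R|/2-q^2K\chi|R|\ \ge\ q|R|/4\ . \]
By Lemma~\ref{lem:ack}, at least $q|R|/32$ senders halt in expectation. The expected number of links still active after the $\lambda/q$ rounds of the phase is therefore at most
\[ n(1-q/32)^{\lambda/q}\le n\,e^{-\lambda/32}\le\hat n^{-c}\ . \]
This also bounds the probability that any link is still active. Since $2^k<8K\chi$, phases $1,\ldots,k$ take $2\lambda(2+4+\cdots+2^k)<32K\lambda\chi$ slots.
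\end{proof}

\subsection{Bounding the Affectance}\label{sec:aff}

The next lemma says that a short link receives and causes little more interference than suitable members of any set of longer links. The set need not be feasible.

\begin{lemma}\label{lem:proxy}
Let $v$ be a link, and let $S$ be a nonempty set of links, none shorter than $v$. Then there are $u,u'\in S$ with
\[ a_S(v)\le 1+C\,a_S(u)\qquad\text{and}\qquad a_v(S)\le 1+C\,a_{u'}(S)\ . \]
\end{lemma}

\begin{proof}
Choose $u\in S$ to minimize $y_u\,d(r_u,r_v)$. For every $w\in S$,
\begin{align*}
 y_u\,d_{wu}&\le y_u\,d_{wv}+y_u\,d(r_u,r_v) &&\text{(triangle inequality)}\\
 &\le y_u\,d_{wv}+y_w\,d(r_w,r_v) &&\text{(choice of $u$)}\\
 &\le y_u\,d_{wv}+y_w\,(d_{wv}+\ell_w) &&\text{(triangle inequality)}\\
 &\le 2y_v\,d_{wv}+y_w\,\ell_w &&\text{($y_u,y_w\le y_v$ by (\ref{eq:weights})).}
\end{align*}
Multiplying by $x_w$ and using (\ref{eq:weights}), we get $D(w,u)\le2D(w,v)+b$. Hence
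\[ \max\{1,D(w,u)\}\le(2+b)\max\{1,D(w,v)\}\ , \]
and so $a_w(v)\le C\,a_w(u)$ for every $w\in S\setminus\{u\}$. Summing over these $w$ and adding $a_u(v)\le1$ gives the first inequality.

Exchanging senders with receivers, and $x$ with $y$, preserves (\ref{eq:weights}) and turns $a_w(v)$ into $a_v(w)$. The same argument thus gives the second inequality, with $u'\in S$ minimizing $x_{u'}\,d(s_{u'},s_v)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:half}]
Partition $R$ into feasible sets $S_1,\ldots,S_\chi$, some possibly empty. Let
\[ G_i=\{v\in S_i: a_v(S_i)\le2\}\qquad\text{and}\qquad G=G_1\cup\cdots\cup G_\chi\ . \]
Since $2|S_i\setminus G_i|\le a_{S_i}(S_i)\le|S_i|$, we have $|G|\ge|R|/2$.

Write $S^{v}$ for the set of links in $S$ that are at least as long as $v$. Every $u\in S_i$ has $a_{S_i}(u)\le1$, and every $u'\in G_i$ has $a_{u'}(G_i)\le2$. So Lemma~\ref{lem:proxy} gives, for all $v\in R$ and all $i$,
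\[ a_{S_i^v}(v)\le1+C\qquad\text{and}\qquad a_v(G_i^v)\le1+2C\ , \]
both bounds being trivial for an empty set. Charging each term of $a_R(G)$ to the shorter of its two links, with ties broken arbitrarily, we obtain
\[ a_R(G)\le\sum_{v\in R}\sum_{i=1}^{\chi}\bigl(a_{S_i^v}(v)+a_v(G_i^v)\bigr)\le(3C+2)\,\chi|R|\ . \qedhere \]
\end{proof}

\subsection{Acknowledgments}\label{sec:acks}

A star marks quantities of the reversed links, in which $r_v$ sends to $s_v$. The idea, from \cite{KV10}, is that dual powers transpose the affectances, up to a constant factor.

\begin{proof}[Proof of Lemma~\ref{lem:ack}]
By (\ref{eq:dual}) and the choice of $\gamma$,
\[ m_v^*=\frac{\gamma}{\beta P_v}-N\ge\frac{\gamma}{2\beta P_v}
 \qquad\text{and}\qquad
 \frac1{P_w^*}=\frac{P_w}{\gamma\ell_w^\alpha}\ge\frac{\beta m_w}{\gamma}\ . \]
Since $d(r_w,s_v)=d_{vw}$, it follows that
\[ D^*(w,v)^\alpha=\frac{d_{vw}^\alpha\,m_v^*}{P_w^*}\ge\frac{d_{vw}^\alpha\,m_w}{2P_v}=\frac{D(v,w)^\alpha}{2}\ , \]
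and so $a_w^*(v)\le2a_v(w)$. The set $X$ is feasible, which gives $a_X^*(X)\le2a_X(X)\le2|X|$. Apply Lemma~\ref{lem:sample} to the reversed links, with $R=G=X$ and $q=1/4$. The expected number of replies received is at least $|X|/4-2|X|/16=|X|/8$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\paragraph{A variant with a power limit.}
Suppose that $N>0$ and that $P_v\le P_{\max}$ for all $v$. With $\gamma=2\beta NP_{\max}$, the replies use power at most $2P_{\max}$. We show that even this factor of $2$ can be avoided. Call $v$ \emph{weak} if $m_v<N$. Links that are not weak already have $P_v^*\le P_{\max}$. Following \cite{HM}, let the weak links reply in a separate third slot, at their own power $P_v$.

\begin{lemma}\label{lem:weak}
Let $X$ be a feasible set of weak links, and let $C'=(1+2b)^\alpha$. If each $v\in X$ replies independently with probability $1/(2C')$ at power $P_v$, then at least $|X|/(4C')$ replies are received in expectation.
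\end{lemma}

\begin{proof}
Let $v,w\in X$ be distinct. From $P_w\ge\beta N\ell_w^\alpha$ and $m_v<N$ we get $x_w\ell_wy_v\le b$, and likewise $x_v\ell_vy_w\le b$. Feasibility gives $x_vd_{vw}y_w\ge1$, so $\ell_v\le b\,d_{vw}$. The reversed links now have the same weights as the original ones, so $D^*(w,v)=x_wd_{vw}y_v$ and
\[ D(w,v)\le x_w(\ell_w+d_{vw}+\ell_v)\,y_v\le b+(1+b)D^*(w,v)\ . \]
Thus $a_w^*(v)\le C'a_w(v)$, and $a_X^*(X)\le C'|X|$. Now apply Lemma~\ref{lem:sample} with $R=G=X$ and $q=1/(2C')$.
\end{proof}

Lemma~\ref{lem:ack} then holds with $8C'$ in place of $8$. After multiplying $\lambda$ by $\lceil C'\rceil$, the proof of Theorem~\ref{thm:time} again gives $O(\chi\log n)$ slots, and no power exceeds $P_{\max}$.

\section{Conclusions}

The bound on affectance uses only the triangle inequality and the two properties in (\ref{eq:weights}). These are symmetric in senders and receivers, which is why one argument handles both directions of interference. Lemma~\ref{lem:proxy} can also be substituted for the corresponding bounds in analyses of capacity maximization such as \cite{K12}. Our proof does not address the question, raised in \cite{HM}, of whether a better ratio is possible when $\chi$ is large.

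\begin{thebibliography}{9}

\bibitem{AM11}
\'Asgeirsson, E.I., Mitra, P.: On a game theoretic approach to capacity maximization in wireless networks.
\newblock In: INFOCOM (2011)

\bibitem{H12}
Halld\'orsson, M.M.: Wireless scheduling with power control.
\newblock ACM Transactions on Algorithms \textbf{9}(1), 7 (2012)

\bibitem{HHMW}
Halld\'orsson, M.M., Holzer, S., Mitra, P., Wattenhofer, R.: The power of non-uniform wireless power.
\newblock In: SODA (2013). arXiv:1210.3371

\bibitem{HM}
Halld\'orsson, M.M., Mitra, P.: Nearly optimal bounds for distributed wireless scheduling in the SINR model.
\newblock arXiv:1104.5200. Preliminary version in ICALP (2011)

\bibitem{HM11}
Halld\'orsson, M.M., Mitra, P.: Wireless capacity with oblivious power in general metrics.
\newblock In: SODA (2011). arXiv:1010.4249

\bibitem{HW09}
Halld\'orsson, M.M., Wattenhofer, R.: Wireless communication is in APX.
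\newblock In: ICALP, pp. 525--536 (2009)

\bibitem{K12}
Kesselheim, T.: Approximation algorithms for wireless link scheduling with flexible data rates.
\newblock In: ESA (2012). arXiv:1205.1331

\bibitem{KV10}
Kesselheim, T., V\"ocking, B.: Distributed contention resolution in wireless networks.
\newblock In: DISC, pp. 163--178 (2010)

\bibitem{STA}
Shmoys, D.B., Tardos, \'E., Aardal, K.: Approximation algorithms for facility location problems.
\newblock In: STOC, pp. 265--274 (1997)

\end{thebibliography}

\end{document}
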